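\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.02in]{geometry}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!60!black,citecolor=blue!60!black,urlcolor=blue!60!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathcal{D}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\QTD}{QTD}
\DeclareMathOperator{\QJS}{QJS}
\DeclareMathOperator{\LC}{LC}

\title[The Triangle Inequality for Quantum Divergences]{The Triangle Inequality for Quantum $f$-Divergences and Quantum Triangular Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

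\begin{abstract}
For density matrices of arbitrary order, we determine which powers of the layer-cake quantum $f$-divergences are metrics, and we settle Liu's conjectures on the quantum triangular discrimination $\QTD$. A power of a layer-cake divergence is a metric in every dimension if and only if the same power of the classical divergence is a metric. The proof replaces a chain of quantum states by a chain of probability measures that has the same divergences between neighbors and no smaller divergence between its ends. For $\QTD$, contrary to Liu's conjecture, the square root is not a metric, and neither is any other power. What holds instead is
\[
\QTD(\rho_0,\rho_m)^{1/2}\le\sqrt2\,\Bigl(\sum_{i=1}^m\QTD(\rho_{i-1},\rho_i)^{1/2}\Bigr)^{3/4},
\]
with the sharp exponent $3/4$. We also prove the conjectured bound $\QJS_2\le\QTD$ for the quantum Jensen--Shannon divergence, disprove the conjectured bound $\QTD^2\le\QJS_2$, and replace the latter by a bound that is asymptotically sharp near zero.
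\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\St_n$ be the set of states in $M_n(\C)$, that is, of positive semidefinite matrices with trace one. Negative powers are taken on supports, and $\|\cdot\|_\F$ is the Frobenius norm. A convex function $f$ on $(0,\infty)$ with $f(1)=0$ defines the classical divergence $D_f(\mu\|\nu)=\int f(d\mu/d\nu)\,d\nu$ of two probability measures, with the usual conventions for singular parts~\cite{LV06}. Many of these divergences have a power that is a metric. An example is the square root of the triangular discrimination, which corresponds to $f(x)=(x-1)^2/(2x+2)$~\cite{LeC86}. In his study of quantum statistical zero knowledge, Liu~\cite{Liu25} introduced the quantum triangular discrimination
\[
\QTD(\rho,\sigma):=\tfrac12\tr\bigl[(\rho-\sigma)(\rho+\sigma)^{-1/2}(\rho-\sigma)(\rho+\sigma)^{-1/2}\bigr].
\]
On the basis of numerical simulations he conjectured~\cite[Section~1.3]{Liu25} that all states satisfy
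\begin{gather}
\QTD(\rho,\sigma)^{1/2}\le\QTD(\rho,\tau)^{1/2}+\QTD(\tau,\sigma)^{1/2},\label{eq:liu-metric}\\
\QTD(\rho,\sigma)^2\le\QJS_2(\rho,\sigma)\le\QTD(\rho,\sigma).\label{eq:liu-js}
\end{gather}
Here $\QJS_2(\rho,\sigma):=S(\frac{\rho+\sigma}2)-\frac12S(\rho)-\frac12S(\sigma)$ is the quantum Jensen--Shannon divergence, with the von Neumann entropy $S$ in bits. He proved the weaker bounds $\QTD^2/(2\ln2)\le\QJS_2\le\QTD/\ln2$.

Conjecture~\eqref{eq:liu-metric} is one case of a general question: which classical divergence metrics survive quantization? Maximizing over measurements preserves the triangle inequality~\cite{BO23}, but for $f(x)=x\ln x$ it does not produce the quantum relative entropy, and it does not produce $\QJS_2$ either. Both belong to the family of \emph{layer-cake} divergences of Hirche and Tomamichel~\cite{HT24} (see also~\cite{LHC25}), which grew out of an integral formula of Frenkel~\cite{Fre23}. These are defined by
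\begin{equation}\label{eq:layer}
D_f(\rho\|\sigma):=\int_{(0,\infty)}\bigl[E_\gamma(\rho\|\sigma)-(1-\gamma)_+\bigr]\,f''(d\gamma),
\qquad
E_\gamma(\rho\|\sigma):=\sup_{0\le T\le I}\tr T(\rho-\gamma\sigma),
\end{equation}
where $f''$ is the second derivative of $f$ as a positive measure. With $E_\gamma(\mu\|\nu):=\sup_B(\mu(B)-\gamma\nu(B))$, the same formula is the standard integral representation of the classical divergence~\cite{LV06}.

The metric property of $\QJS_2^{1/2}$ was conjectured by Lamberti, Majtey, Borras, Casas, and Plastino~\cite{LMBCP08}, verified for qubits and pure states by Bri\"et and Harremo\"es~\cite{BH09}, and proved by Virosztek~\cite{Vir21} and Sra~\cite{Sra21}. Zhang~\cite{Zha26} extended it to algebras with a trace. These proofs of the general case go through the $S$-divergence and are tailored to Jensen divergences. To our knowledge, $\QJS_2$ and the trace distance are the only layer-cake divergences for which metrics have been established. Recently, Sra~\cite{Sra26} and Vuong and Osaka~\cite{VO26} proved the triangle inequality for a different family, which joins the quantum Hellinger and Bures distances, and Regula~\cite{Reg26} showed that the triangle inequality singles out the trace distance among quantum extensions of total variation.

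We answer the general question for the whole layer-cake family, and we decide each of the three inequalities in~\eqref{eq:liu-metric} and~\eqref{eq:liu-js}.

\begin{theorem}\label{thm:main-metric}
Let $f$ be convex on $(0,\infty)$ with $f(1)=0$, and let $\theta>0$. Then $D_f^{\,\theta}$ is a metric on $\St_n$ for every $n$ if and only if $D_f^{\,\theta}$ is a metric on the probability distributions of every finite set.
\end{theorem}

Thus each of the following classical metrics is also a quantum metric, with the same exponent.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{llll}
f(x)&\text{parameter}&\theta&\text{classical result}\\ \hline
\frac{\beta}{\beta-1}\bigl[(1+x^\beta)^{1/\beta}-2^{1/\beta-1}(1+x)\bigr]&\beta>0&\min\{\beta,\frac12\}&\text{\cite{OV03}}\\
|x-1|^k/(x+1)^{k-1}&k\ge1&1/k&\text{\cite{KOV91}}\\
1+x-x^s-x^{1-s}&0<s<1&\min\{s,1-s\}&\text{\cite{CF62}}
\end{array}
\]
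The first row contains the layer-cake Hellinger distance ($\beta=\frac12$) and, as the limiting case $\beta=1$, the theorem of Virosztek and Sra. We write $\LC$ for the layer-cake divergence of $f(x)=(x-1)^2/(2x+2)$. By the second row, $\LC^{1/2}$ is a metric. The quantity $\LC$ is obtained from $\QTD$ by replacing a geometric mean with a logarithmic mean; see~\eqref{eq:qtd} and~\eqref{eq:lc}. The next theorem shows that $\QTD$ itself behaves differently.

\begin{theorem}\label{thm:main-qtd}
For every $n\ge2$, inequality~\eqref{eq:liu-metric} fails on $\St_n$, and no positive power of $\QTD$ is a metric. For all $n,m\ge1$ and $\rho_0,\dots,\rho_m\in\St_n$,
\begin{equation}\label{eq:holder}
\QTD(\rho_0,\rho_m)^{1/2}\le\sqrt2\,\Bigl(\sum_{i=1}^m\QTD(\rho_{i-1},\rho_i)^{1/2}\Bigr)^{3/4}.
\end{equation}
Already for $n=m=2$, the exponent $3/4$ cannot be increased, whatever constant replaces $\sqrt2$.
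\end{theorem}

For the last theorem, let $\ell$ be the continuous function on $[0,1]$ given by
\[
\ell(s):=\frac{s^2}{\sqrt{1-s^2}}\,\ln\frac{1+\sqrt{1-s^2}}{s}\quad(0<s<1),\qquad \ell(0)=0,\qquad \ell(1)=1.
\]

\begin{theorem}\label{thm:main-js}
Let $\rho,\sigma\in\St_n$ and $q:=\QTD(\rho,\sigma)$. Then
\begin{equation}\label{eq:js}
\frac{\ell(q)}{2\ln2}\le\QJS_2(\rho,\sigma)\le q.
\end{equation}
The upper bound is attained for every $q\in[0,1]$, and the lower bound is asymptotically attained by pure states as $q\to0$. The first inequality in~\eqref{eq:liu-js} holds when $q\le\frac12$, but is false in general.
\end{theorem}

\section{Classical Chains for the Layer-Cake Divergences}\label{sec:chain}

Call a matrix $T$ with $0\le T\le I$ a \emph{test}. We record each consecutive pair in a chain of states by its optimal testing curve, and we use the compositions of these curves as distribution functions. Such curves are the quantum Lorenz curves of~\cite{BG17}. The case $m=1$ of the next theorem is essentially the Stieltjes representation of~\cite{LHC25}. Composing testing curves is the device behind the group privacy theorem of Dong, Roth, and Su~\cite{DRS22}, and a related triangle inequality for the quantum $E_\gamma$ appears in~\cite{HRF23}.

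\begin{theorem}\label{thm:chain}
Let $\rho_0,\dots,\rho_m\in\St_n$. There are probability measures $\mu_0,\dots,\mu_m$ on $[-m,1]$ such that
\begin{equation}\label{eq:chain}
E_\gamma(\rho_i\|\rho_j)\le E_\gamma(\mu_i\|\mu_j)\qquad(\gamma>0,\ \ 0\le i,j\le m),
\end{equation}
with equality whenever $|i-j|=1$. Consequently, for all convex $f$ with $f(1)=0$ at once, $D_f(\rho_i\|\rho_j)\le D_f(\mu_i\|\mu_j)$, again with equality whenever $|i-j|=1$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:chain} and~\ref{thm:main-metric}]
For $1\le i\le m$, put
\[
b_i(y):=\sup\{\tr T\rho_{i-1}:\ T\text{ a test},\ \tr T\rho_i\le y\}\quad(0<y\le1),\qquad b_i(0):=\lim_{y\downarrow0}b_i(y).
\]
The tests form a convex set containing $0$ and $I$. Hence $b_i:[0,1]\to[0,1]$ is concave and nondecreasing with $b_i(1)=1$, and it is therefore continuous. By definition,
\begin{equation}\label{eq:test}
\tr T\rho_{i-1}\le b_i(\tr T\rho_i)\qquad\text{for every test }T.
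\end{equation}
On the other hand, $\tr T\rho_i\le y$ implies $\tr T\rho_{i-1}-\gamma y\le E_\gamma(\rho_{i-1}\|\rho_i)$. Together these facts give
\begin{equation}\label{eq:legendre}
E_\gamma(\rho_{i-1}\|\rho_i)=\max_{0\le y\le1}\bigl(b_i(y)-\gamma y\bigr).
\end{equation}

Extend $b_i$ to $(-\infty,1]$ by $b_i(y):=b_i(0)+y$ for $y<0$; this accommodates states with different supports. On $[-m,1]$ define
\[
G_m(x):=x,\qquad G_{i-1}:=b_i\circ G_i\quad(1\le i\le m),\qquad F_i:=\max\{G_i,0\}\quad(0\le i\le m).
\]
Each $G_i$ is continuous and nondecreasing, and $G_i(1)=1$. Since $b_i(0)\le1$, downward induction gives $G_i(-m)\le-i$. So $G_i$ takes every value in $[0,1]$, and $F_i$ is the distribution function of an atomless probability measure $\mu_i$ on $[-m,1]$.

We first treat neighbors. Fix $i\ge1$ and $\gamma>0$, put $H:=F_{i-1}-\gamma F_i$, and choose $x_0$ with $G_i(x_0)=0$. On $[-m,x_0]$ we have $F_i=0$, so $H$ is nondecreasing there. On $[x_0,1]$ we have $H=\psi\circ G_i$, where $\psi(y):=b_i(y)-\gamma y$ is concave on $[0,1]$ and $G_i$ rises from $0$ to $1$. Hence there is $x_*\ge x_0$ such that $H(x_*)=\max_{[0,1]}\psi$, and $H$ is nondecreasing on $[-m,x_*]$ and nonincreasing on $[x_*,1]$. These two intervals give a Hahn decomposition of $\mu_{i-1}-\gamma\mu_i$. By~\eqref{eq:legendre},
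\[
E_\gamma(\mu_{i-1}\|\mu_i)=H(x_*)=E_\gamma(\rho_{i-1}\|\rho_i).
\]

Now let $i<j$, let $T$ be a test, and choose $x$ with $G_j(x)=\tr T\rho_j$. Repeated use of~\eqref{eq:test} and of the monotonicity of the $b_k$ gives $G_k(x)\ge\tr T\rho_k$ for $k=j-1,\dots,i$. Therefore
\[
\tr T(\rho_i-\gamma\rho_j)\le F_i(x)-\gamma F_j(x)\le E_\gamma(\mu_i\|\mu_j),
\]
which proves~\eqref{eq:chain} for $i<j$. The case $i=j$ is trivial. Replacing $T$ by $I-T$ shows that
\begin{equation}\label{eq:swap}
E_\gamma(\sigma\|\rho)=1-\gamma+\gamma E_{1/\gamma}(\rho\|\sigma),
\end{equation}
and the same identity holds for measures. This gives the inequalities and equalities for $i>j$. The integrand in~\eqref{eq:layer} is nonnegative, and integrating it against $f''$ completes the proof of Theorem~\ref{thm:chain}.

In Theorem~\ref{thm:main-metric}, necessity follows by restriction to diagonal states. For sufficiency, assume that $D_f^{\,\theta}$ is a metric over every finite set. A classical $f$-divergence is the supremum of its values on the restrictions to finite measurable partitions~\cite{LV06}. So, on the probability measures of an interval, $D_f^{\,\theta}$ is a supremum of pseudometrics that together separate points. It is finite, because $E_\gamma\le1$ and~\eqref{eq:layer} bound $D_f$ by its value at two distinct point masses. Hence it is a metric there.

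Theorem~\ref{thm:chain} with $m=1$ now shows that $D_f(\rho_0\|\rho_1)$ is finite and symmetric. It vanishes exactly when $\mu_0=\mu_1$, that is, when $E_1(\rho_0\|\rho_1)=E_1(\mu_0\|\mu_1)=0$, and this means $\rho_0=\rho_1$. With $m=2$ we obtain
\[
D_f(\rho_0\|\rho_2)^\theta\le D_f(\mu_0\|\mu_2)^\theta\le D_f(\mu_0\|\mu_1)^\theta+D_f(\mu_1\|\mu_2)^\theta=D_f(\rho_0\|\rho_1)^\theta+D_f(\rho_1\|\rho_2)^\theta.\qedhere
\]
\end{proof}

No trace and no finite dimension entered this argument. For states $\varphi,\psi$ of a unital $C^*$-algebra, set $E_\gamma(\varphi\|\psi):=\sup_{0\le T\le1}(\varphi(T)-\gamma\psi(T))$ and define $D_f$ by~\eqref{eq:layer}. The same construction applies, and it also transfers inequalities that mix different divergences.

\begin{corollary}\label{cor:cstar}
Let $\mathcal A$ be a unital $C^*$-algebra. If $D_f^{\,\theta}$ is a metric over every finite set, then it is a metric on the state space of $\mathcal A$. Moreover, for any function $\Phi$, an inequality
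\[
D_f(\varphi_0\|\varphi_2)\le\Phi\bigl(D_g(\varphi_0\|\varphi_1),\,D_h(\varphi_1\|\varphi_2)\bigr)
\]
that holds for all triples of probability measures holds for all triples of states of $\mathcal A$.
\end{corollary}

\section{Contraction Estimate for the Quantum Triangular Discrimination}\label{sec:qtd}

For $\rho,\sigma\in\St_n$, set
\[
M:=\frac{\rho+\sigma}2,\qquad K:=\frac{\rho-\sigma}2,\qquad X:=M^{-1/2}KM^{-1/2}.
\]
Since $-M\le K\le M$, the matrix $K$ lives on the support of $M$, and $X$ is a self-adjoint contraction. Let $m_i>0$ be the eigenvalues of $M$ on its support, and let $K_{ij}$ be the entries of $K$ in a corresponding orthonormal eigenbasis. Then
\begin{equation}\label{eq:qtd}
\QTD(\rho,\sigma)=\sum_{i,j}\frac{|K_{ij}|^2}{\sqrt{m_im_j}}=\tr KX=\tr\bigl(XM^{1/2}XM^{1/2}\bigr).
\end{equation}
To prove~\eqref{eq:holder}, we test every step of a chain against the single contraction $X$ that belongs to its two ends.

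\begin{theorem}\label{thm:contraction}
With this notation,
\begin{equation}\label{eq:hellinger}
\|\rho^{1/2}-M^{1/2}\|_\F^{\,2}\le\QTD(\rho,\sigma).
\end{equation}
If $\rho=\rho_0,\rho_1,\dots,\rho_m=\sigma$ are states, $q:=\QTD(\rho,\sigma)$, and $\Lambda:=\sum_{i=1}^m\QTD(\rho_{i-1},\rho_i)^{1/2}$, then
\begin{equation}\label{eq:quadratic}
q^2\le\Lambda^2\min\bigl\{1,\ q+2\sqrt2\,\Lambda\bigr\}.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:contraction} and~\ref{thm:main-qtd}]
For~\eqref{eq:hellinger} we work on the support of $M$. Put $Y:=\rho^{1/2}-M^{1/2}$ and $\mathcal S(Z):=M^{1/2}Z+ZM^{1/2}$, so that $K=\rho-M=\mathcal S(Y)+Y^2$. The matrix
\[
W:=\mathcal S^{-1}(Y^2)=\int_0^\infty e^{-tM^{1/2}}Y^2e^{-tM^{1/2}}\,dt
\]
is positive semidefinite, and $2\tr WM^{1/2}=\|Y\|_\F^2$. From $Y=\mathcal S^{-1}(K)-W$ and $-Y\le M^{1/2}$ we get
\[
\|Y\|_\F^2=\tr Y\mathcal S^{-1}(K)-\tr WY\le\|Y\|_\F\,\|\mathcal S^{-1}(K)\|_\F+\tfrac12\|Y\|_\F^2.
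\]
Thus $\|Y\|_\F^2\le4\sum_{i,j}|K_{ij}|^2/(\sqrt{m_i}+\sqrt{m_j})^2\le\QTD(\rho,\sigma)$, as claimed.

Next, let $M_i$, $K_i$, and $q_i$ be the half-sum, the half-difference, and the $\QTD$ of the pair $(\rho_{i-1},\rho_i)$. By~\eqref{eq:hellinger} and symmetry, $M_i^{1/2}$ lies within Frobenius distance $\sqrt{q_i}$ of both $\rho_{i-1}^{1/2}$ and $\rho_i^{1/2}$. Summing along the chain gives
\[
\|M_i^{1/2}-\rho^{1/2}\|_\F+\|M_i^{1/2}-\sigma^{1/2}\|_\F\le2\Lambda.
\]
The square root is operator concave, so $M^{1/2}\ge\frac12(\rho^{1/2}+\sigma^{1/2})$. Since the square root of a state has Frobenius norm one, it follows that
\begin{equation}\label{eq:midpoints}
\|M_i^{1/2}-M^{1/2}\|_\F^2=2-2\tr M_i^{1/2}M^{1/2}\le\tfrac12\|M_i^{1/2}-\rho^{1/2}\|_\F^2+\tfrac12\|M_i^{1/2}-\sigma^{1/2}\|_\F^2\le2\Lambda^2.
\end{equation}
Put $N_i:=\tr(XM_i^{1/2}XM_i^{1/2})$. Because $X$ is a contraction, $N_i\le1$, and~\eqref{eq:qtd} and~\eqref{eq:midpoints} give
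\[
N_i-q=\tr\bigl[X(M_i^{1/2}-M^{1/2})X(M_i^{1/2}+M^{1/2})\bigr]\le2\sqrt2\,\Lambda.
\]
As $K=\sum_iK_i$, the Cauchy--Schwarz inequality yields
\[
q=\sum_{i=1}^m\tr\bigl[(M_i^{-1/4}K_iM_i^{-1/4})(M_i^{1/4}XM_i^{1/4})\bigr]\le\sum_{i=1}^m\sqrt{q_iN_i}\le\Lambda\max_i\sqrt{N_i}.
\]
This proves~\eqref{eq:quadratic}. The first bound in~\eqref{eq:quadratic} says that $q\le\Lambda$. Inserting this in the second gives $q^2\le(1+2\sqrt2)\Lambda^3\le4\Lambda^3$, and~\eqref{eq:holder} follows.

It remains to construct the counterexamples. For $r=(r_1,r_2)$ in the closed unit disc, let
\[
\omega(r):=\frac12\begin{pmatrix}1+r_2&r_1\\ r_1&1-r_2\end{pmatrix}\in\St_2.
\]
Given $r,r'$, put $a:=(r+r')/2$, $d:=(r-r')/2$, and $w:=(1-|a|^2)^{1/2}$, and suppose that $w>0$ and $a\ne0$. Split $d$ into components $d_\parallel$ and $d_\perp$ parallel and perpendicular to $a$. The midpoint state has eigenvalues $(1\pm|a|)/2$. In its eigenbasis, $K$ has diagonal entries $\pm d_\parallel/2$ and off-diagonal entries of modulus $|d_\perp|/2$. Hence~\eqref{eq:qtd} becomes
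\begin{equation}\label{eq:bloch}
\QTD(\omega(r),\omega(r'))=\frac{d_\parallel^2}{w^2}+\frac{d_\perp^2}{w}=\frac{|d|^2}{w}+\frac{\langle a,d\rangle^2}{w^2(1+w)}.
\end{equation}
In particular,
\begin{equation}\label{eq:pure}
\QTD\bigl(\omega(s,\sqrt{1-s^2}),\,\omega(-s,\sqrt{1-s^2})\bigr)=s\qquad(0<s<1).
\end{equation}

For $0<\varepsilon\le\frac13$, take
\[
c:=\sqrt{1-\varepsilon^6},\qquad z:=\sqrt{1-2\varepsilon^4},\qquad\rho_\pm:=\omega(\pm\varepsilon^3,c),\qquad\tau:=\omega(0,z).
\]
By~\eqref{eq:pure}, $\QTD(\rho_+,\rho_-)=\varepsilon^3$. Since $c+z\ge1$, we have $0\le c-z\le c^2-z^2\le2\varepsilon^4$. For either pair $(\rho_\pm,\tau)$ we therefore have
\[
|d|^2\le\frac{\varepsilon^6}4+\varepsilon^8,\qquad\langle a,d\rangle=\frac{1-z^2}4=\frac{\varepsilon^4}2,\qquad w^2=\frac{1-z^2}2+|d|^2\ge\varepsilon^4.
\]
Now~\eqref{eq:bloch} gives
\[
\QTD(\rho_+,\tau)=\QTD(\tau,\rho_-)\le\frac{\varepsilon^4}2+\varepsilon^6\le\frac{11}{18}\,\varepsilon^4.
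\]
Since $4\cdot\frac{11}{18}\varepsilon^4\le\frac{22}{27}\varepsilon^3<\varepsilon^3$, the triple $\rho_+,\tau,\rho_-$ violates~\eqref{eq:liu-metric}. If $\QTD^\theta$ were a metric, we would have $\varepsilon^3\le2^{1/\theta}\varepsilon^4$ for all small $\varepsilon$, which is false. Padding with zeros gives both conclusions for $n>2$. Finally, for this triple the left side of~\eqref{eq:holder} is $\varepsilon^{3/2}$ and $\Lambda\le2\varepsilon^2$, so no exponent above $3/4$ is possible.
\end{proof}

\section{Mixture Representation for the Jensen--Shannon Bounds}\label{sec:js}

We keep the notation $M$, $K$, $X$, $m_i$, $K_{ij}$ of Section~\ref{sec:qtd}, and set
\[
w_{ij}:=|K_{ij}|^2\,\frac{m_i+m_j}{2m_im_j},\qquad s_{ij}:=\frac{2\sqrt{m_im_j}}{m_i+m_j}\in(0,1].
\]
We pass from $\QTD$ to $\QJS_2$ through $\LC$, by writing $\QTD$ and $\LC$ as averages with the same weights. Formula~\eqref{eq:lc} below can also be obtained from the results of~\cite{HT24} on the $\chi^2$-divergence; we include a direct derivation.

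\begin{theorem}\label{thm:mixture}
The function $\ell$ is convex, $\sum_{i,j}w_{ij}\le1$, and
\begin{equation}\label{eq:mixture}
\QTD(\rho,\sigma)=\sum_{i,j}w_{ij}s_{ij},\qquad\LC(\rho,\sigma)=\sum_{i,j}w_{ij}\,\ell(s_{ij}).
\end{equation}
Consequently, $\ell(\QTD(\rho,\sigma))\le\LC(\rho,\sigma)\le\QTD(\rho,\sigma)$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:mixture} and~\ref{thm:main-js}]
With $s=\sech y$ and $y>0$, we have $\ell(s)=2y/\sinh2y$, and differentiation gives
\[
\ell'(s)=\frac{2y\cosh2y-\sinh2y}{2\sinh^3y}
=\frac1{2\sinh^3y}\int_0^y\frac{4v}{3\sinh v}\,d(2\sinh^3v).
\]
This is an average over $[0,y]$ of a decreasing function. It therefore decreases with $y$ and increases with $s$, so $\ell$ is convex. Also $\sum_{i,j}w_{ij}=\tr KM^{-1}K=\tr MX^2\le1$, and the first identity in~\eqref{eq:mixture} is~\eqref{eq:qtd}.

The generator of $\LC$ has $f''(\gamma)=4(1+\gamma)^{-3}$. Use~\eqref{eq:swap} on $0<\gamma<1$, and then substitute $\gamma=(1+u)/(1-u)$. Since $\tr(K-uM)_+=\frac{1-u}2E_\gamma(\rho\|\sigma)$, we obtain
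\[
\LC(\rho,\sigma)=\int_1^\infty\frac{4\,[E_\gamma(\rho\|\sigma)+E_\gamma(\sigma\|\rho)]}{(1+\gamma)^3}\,d\gamma
=2\int_0^1\bigl[\tr(K-uM)_++\tr(-K-uM)_+\bigr]\,du.
\]
Let $n_+$ count positive eigenvalues, and let $X_t:=(M+tI)^{-1/2}K(M+tI)^{-1/2}$, a self-adjoint contraction for every $t>0$. By Sylvester's law of inertia,
\[
\tr(\pm K-uM)_+=u\int_0^\infty n_+(\pm K-uM-utI)\,dt=u\int_0^\infty n_+(\pm X_t-uI)\,dt.
\]
Integrating first in $u$ gives
\begin{equation}\label{eq:lc}
\LC(\rho,\sigma)=\int_0^\infty\tr X_t^2\,dt=\sum_{i,j}|K_{ij}|^2\,\frac{\ln m_i-\ln m_j}{m_i-m_j},
\end{equation}
where the quotient means $1/m_i$ when $m_i=m_j$. For $y=\frac12|\ln(m_i/m_j)|$ we have $s_{ij}=\sech y$, and the $(i,j)$ term of~\eqref{eq:lc} equals $w_{ij}s_{ij}\,y/\sinh y=w_{ij}\ell(s_{ij})$. This proves~\eqref{eq:mixture}. Convexity gives $\ell(s)\le s$, whence $\LC\le\QTD$. Jensen's inequality, with the remaining mass $1-\sum w_{ij}$ placed at $0$, gives $\ell(\QTD)\le\LC$. This proves Theorem~\ref{thm:mixture}.

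For Theorem~\ref{thm:main-js}, let $\mu,\nu$ be the measures that Theorem~\ref{thm:chain} attaches to the pair $\rho,\sigma$, and let $\kappa:=(\mu+\nu)/2$. We have $E_\gamma(\rho\|M)=(1-\frac\gamma2)E_{\gamma/(2-\gamma)}(\rho\|\sigma)$ for $\gamma<2$ and $E_\gamma(\rho\|M)=0$ for $\gamma\ge2$. The same identities hold for measures, so $E_\gamma(\rho\|M)=E_\gamma(\mu\|\kappa)$, and likewise $E_\gamma(\sigma\|M)=E_\gamma(\nu\|\kappa)$. Frenkel's theorem~\cite{Fre23}, in the form given in~\cite{HT24}, states that~\eqref{eq:layer} with $f(x)=x\ln x$ is the relative entropy $D(\rho\|\sigma)=\tr\rho(\ln\rho-\ln\sigma)$. Writing $d\mu=(1+u)\,d\kappa$ and $d\nu=(1-u)\,d\kappa$ with $|u|\le1$, we conclude that
\[
(\ln2)\QJS_2(\rho,\sigma)=\frac{D(\mu\|\kappa)+D(\nu\|\kappa)}2=\int\sum_{j\ge1}\frac{u^{2j}}{2j(2j-1)}\,d\kappa,\qquad\LC(\rho,\sigma)=\int u^2\,d\kappa.
\]
As in Tops{\o}e's classical comparison~\cite{Top00}, the series lies between $u^2/2$ and $u^2\ln2$. Hence $\LC/(2\ln2)\le\QJS_2\le\LC$, and Theorem~\ref{thm:mixture} gives~\eqref{eq:js}.

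The states $\diag(q,0,1-q)$ and $\diag(0,q,1-q)$ have $\QJS_2=\QTD=q$, so the upper bound is attained. Let $h$ be the binary entropy in bits. For the pure states in~\eqref{eq:pure}, we have $\QTD=s$ and
\[
\QJS_2=h\Bigl(\frac{1-\sqrt{1-s^2}}2\Bigr)\sim\frac{s^2\ln(1/s)}{2\ln2}\sim\frac{\ell(s)}{2\ln2}\qquad(s\to0).
\]

Finally, if $0<q=\sech y\le\frac12$, then $\ell(q)/q^2=y\coth y\ge\frac2{\sqrt3}\ln(2+\sqrt3)>2\ln2$, so~\eqref{eq:js} implies $q^2\le\QJS_2$. On the other hand, for $\rho=\diag(1-p,p)$ and $\sigma=\diag(p,1-p)$ with $p=2^{-8}$,
\[
\QJS_2(\rho,\sigma)=1-h(p)<1-8p\le(1-2p)^4=\QTD(\rho,\sigma)^2.
\]
Thus the first inequality in~\eqref{eq:liu-js} fails.
\end{proof}

\end{document}
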